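\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[dominant summands]{Dominant summands, automorphisms, and the growth of the cohomology of finite $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
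We prove the dimension conjecture of Martino and Priddy, at all primes and in its double Burnside ring form: the mod $p$ cohomology of every dominant stable summand of the classifying space of a finite $p$--group $P$ has dimension equal to the rank of $P$. In particular, every irreducible $\F_p[\Out(P)]$--module occurs in $H^*(P)$ with the maximal rate of growth. Kuhn had proved this consequence for odd $p$ and for certain $2$--groups.

We show that every irreducible has this rate of growth already in the socle of $H^*(P)$, and we prove Kuhn's two further conjectures on cohomology primitives. We also give a formula for the leading coefficient of the Poincar\'e series of any summand. It implies that, for odd $p$, the irreducibles occur in $H^*(P)$ in asymptotically the same proportions as in the regular representation. This last statement is false when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

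Let $p$ be a prime, $P$ a nontrivial finite $p$--group, and $H^*(P)$ its cohomology with coefficients in $\F_p$. By Quillen's theorem \cite{Q}, the Krull dimension of $H^*(P)$ is $\rk(P)$, the largest rank of an elementary abelian subgroup. Natural idempotents cut $H^*(P)$ into pieces, and one would like to know which pieces grow as fast as the whole.

One source of idempotents is the group ring $\F_p[\Out(P)]$. For an irreducible module $S$ over this ring, let $e_S$ be a corresponding primitive idempotent, so that $e_SH^*(P)$ measures the multiplicity of $S$ in each degree. The following question of Martino and Priddy \cite{MP} is the subject of Kuhn's paper \cite{K}.

\medskip
\noindent{\bf Conjecture A} \ $\dim e_SH^*(P)=\rk(P)$ for every irreducible $S$.
\medskip

A larger source is the mod $p$ double Burnside ring $A_p(P,P)$, which acts through transfers and homomorphisms. It contains $\F_p[\Out(P)]$ as a retract. An idempotent of $A_p(P,P)$ is {\em dominant} if its image in $\F_p[\Out(P)]$ is nonzero. The full form of the question is the following; see \cite{MP} and \cite[Rem.~3.1]{K}.

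\medskip
\noindent{\bf Dimension Conjecture} \ $\dim eH^*(P)=\rk(P)$ for every dominant idempotent $e$.
\medskip

Kuhn proved Conjecture A for odd $p$. For $p=2$ he showed that it follows from either of two statements about cohomology primitives, his Conjectures B and C. In this way he verified it for groups of order dividing $128$ and for products of groups of order at most $64$. He obtained the Dimension Conjecture for $p$--central groups with $p$ odd.

Here we prove all four conjectures, with no restriction on $p$ or $P$. There are three ideas. First, up to terms of smaller growth, the $A_p(P,P)$--module $H^*(P)$ can be read off from the centralizers of the elementary abelian subgroups of maximal rank. Second, a dominant idempotent can be followed down a subnormal chain from $P$ to a well chosen such centralizer, using Brauer quotients. Third, the automorphisms of a $2$--central group that fix its involutions act on its cohomology primitives through a group with a normal $2$--complement.

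\section{Main results}

\subsection{Notation}
Throughout, $r=\rk(P)$, $E=(\Z/p)^r$, and $\Gamma=GL(E)$. The letter $V$ is reserved for elementary abelian subgroups of $P$, and $W_P(V)=N_P(V)/C_P(V)$. For $Q\le R$, we write $\Aut_0(R,Q)$ for the group of automorphisms of $R$ fixing $Q$ pointwise, and $\Out_0(R,Q)$ for its image in $\Out(R)$. For a homomorphism $\rho$ into $P$, $C_P(\rho)$ is the centralizer of its image.

A $p$--group $Q$ is {\em $p$--central} if its elements of order $p$ are central. They then generate an elementary abelian group $\Omega_1(Q)$. If $V$ is maximal in $P$, then $C_P(V)$ is $p$--central and $\Omega_1(C_P(V))=V$.

Let $M$ be a nonnegatively graded vector space with Poincar\'e series $f_M(t)$. We write $\dim M=s$ if $(1-t)^sf_M(t)$ has a finite nonzero limit as $t\ra1^-$. For a finitely generated module over a Noetherian connected graded algebra, this is the Krull dimension. We put
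$$\delta(M)=\lim_{t\ra1^-}(1-t)^rf_M(t)$$
when the limit exists, and call $M$ {\em small} if $\delta(M)=0$.

\subsection{Dominant summands}

\begin{thm}\label{dom}
Let $e\in A_p(P,P)$ be a dominant idempotent.

\noindent{\bf (a)} $\dim eH^*(P)=\rk(P)$.

\noindent{\bf (b)} If $p$ is odd, the image of $eH^*(P)$ in $\prod_{\rk(V)=r}H^*(V)$ already has dimension $\rk(P)$.
\end{thm}

Part (b) fails for the quaternion group $Q_8$, whose two dimensional irreducible occurs only among nilpotent classes.

Each $e_S$ is dominant. Moreover, every indecomposable stable summand of the $p$--completed classifying space of a finite group is split off from $BP$ by a dominant idempotent, for some $p$--subgroup $P$ \cite{N}. One says that it {\em originates} in $P$. Thus we have

\begin{cor}
Conjecture A holds at every prime. If $G$ is a finite group and an indecomposable summand $X$ of $(\Sigma^\infty BG)^\wedge_p$ originates in $P$, then $\dim H^*(X)=\rk(P)$.
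\end{cor}

\subsection{Frequencies}
Let
$$T^*=\bigoplus_{[\rho]}H^*(C_P(\rho)),$$
where the sum is over conjugacy classes of injections $\rho:E\ra P$. In \S\ref{bisets} we make $T^*$ into an $A_p(P,P)$--module.

\begin{thm}\label{deg}
For every idempotent $e\in A_p(P,P)$,
$$\delta(eH^*(P))=\frac{\delta(eT^*)}{|GL_r(\F_p)|},$$
and this number is positive if and only if $eT^*\neq0$.
\end{thm}

For odd primes this gives the exact frequency of each irreducible.

\begin{cor}\label{equi}
Suppose that $p$ is odd or, more generally, that $\Out_0(P,V)$ is a $p$--group for all $V$ of rank $r$. Then every idempotent $e\in\F_p[\Out(P)]$ satisfies
$$\frac{\delta(eH^*(P))}{\delta(H^*(P))}=\frac{\dim_{\F_p}e\F_p[\Out(P)]}{|\Out(P)|}.$$
\end{cor}

\begin{ex}\label{su}
This equality fails for some $e$ when $P$ is the Sylow $2$--subgroup of $SU_3(4)$.
\end{ex}

\subsection{Submodules}
If $V$ is central in $Q$, multiplication $m:V\times Q\ra Q$ makes $H^*(Q)$ an $H^*(V)$--comodule. Its primitives are
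$$P_VH^*(Q)=\{x\mid m^*x=1\otimes x\}.$$

\begin{thm}\label{BC}
Let $V$ be a maximal elementary abelian subgroup of $P$. Every irreducible $\F_p[\Out_0(P,V)]$--module is a submodule of $P_VH^*(C_P(V))^{W_P(V)}$.
\end{thm}

For $p=2$, Conjecture B of \cite{K} is this statement with `composition factor' in place of `submodule', and Conjecture C is the case in which $P$ is $2$--central. So both are true. The group theory behind the theorem is the following.

\begin{thm}\label{nilp}
Let $Q$ be a $p$--central $p$--group and $C=\Omega_1(Q)$. The image of $\Aut_0(Q,C)$ in $\Aut(Q/C)$ has a normal $p$--complement.
\end{thm}

From Theorem \ref{BC} we deduce a second strengthening of Conjecture A.

\begin{thm}\label{socle}
For every irreducible $\F_p[\Out(P)]$--module $S$,
$$\dim\Hom_{\Out(P)}(S,H^*(P))=\rk(P).$$
\end{thm}

\subsection{Organization of the paper}
Earlier work is discussed in \S\ref{prev}, where we also list the results we quote. The module $T^*$ is constructed in \S\ref{bisets}. Theorem \ref{deg} and Corollary \ref{equi} are proved in \S\ref{growth}, and Theorem \ref{dom} in \S\ref{descent}. Theorem \ref{nilp} is proved in \S\ref{group} and applied to Theorems \ref{BC} and \ref{socle} in \S\ref{sub}. Example \ref{su} is worked out in \S\ref{example}.

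\section{Previous results}\label{prev}

That every irreducible $\F_p[\Out(P)]$--module is a composition factor of $H^*(P)$ was proved algebraically by Diethelm and Stammbach \cite{DS}, and again by Symonds \cite{Sy1}. Harris and Kuhn \cite{HK} deduced from the Segal Conjecture that $eH^*(P)\neq0$ for dominant $e$. Symonds \cite{Sy2} recast this nonvanishing in terms of Mackey functors and trivial source modules, for which Hida \cite{Hi} and Okuyama \cite{O} then gave algebraic arguments.

As for dimension, Martino and Priddy's argument, completed by the work of Bourguiba and Zarati \cite{BZ}, bounds $\dim e_SH^*(P)$ below by the depth of $H^*(P)$. The strongest results we know of are those of Kuhn quoted in the introduction. The roles played below by the groups $C_P(V)$, their primitives, and Thompson's $A\times B$ lemma all come from \cite{K}. Indeed, Conjecture A alone can be extracted from \cite[Cor.~2.9 and Prop.~2.10]{K} and Thompson's lemma. One has to notice that $W_P(V)$ acts freely on the permutation basis appearing in that corollary, so that the module there is induced from $P_VH^*(C_P(V))$.

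The case $e=1$ of Theorem \ref{deg} is Lynn's degree formula \cite{Ly}; see also \cite{BlD}. Our use of transfers from centralizers follows Carlson \cite{Ca}, and Lemma \ref{infl} uses an argument of Broto and Henn \cite{BrH}. The module $T^*$ is modelled on the injective components of Lannes' $T$--functor applied to $H^*(P)$. The fixed point calculus for bisets in \S\ref{bisets} is standard; compare \cite{BoD}. A passage from $P$ to small subgroups, similar in spirit to \S\ref{descent}, is used for fusion systems in \cite{BGH}.

Theorem \ref{nilp} is related to work of Hawkes \cite{Ha} on automorphisms of a $2$--group that fix all involutions. He describes the group of these modulo its largest normal $2$--subgroup. We need to control the action of that $2$--subgroup as well, and give a direct proof.

Besides \cite{DS} and textbook material, we use the following results.

\medskip
\noindent{\bf (Q)} \cite{Q} For a finite group $G$, the map $H^*(G)\ra\lim_VH^*(V)$ has nilpotent kernel, and its image contains a $p^a$--th power of every element. The minimal primes of $H^*(G)$ are the kernels of the maps to $H^*(V)/\sqrt0$ with $V$ maximal, and the corresponding quotients have dimension $\rk(V)$.

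\smallskip
\noindent{\bf (D)} \cite{D} The cohomology of a $p$--central group is Cohen--Macaulay.

\smallskip
\noindent{\bf (T)} If $Q\le R$ are $p$--groups and $C_R(Q)\le Q$, then $\Aut_0(R,Q)$ is a $p$--group. This is a case of Thompson's lemma \cite[Thm.~5.3.4]{Gor}.

\smallskip
\noindent{\bf (O)} If $p$ is odd and $Q$ is a $p$--group, then $\Aut_0(Q,\Omega_1(Q))$ is a $p$--group \cite[Thm.~5.3.10]{Gor}.

\smallskip
\noindent{\bf (S)} The Segal Conjecture \cite{Cs,LMM}: for finite $p$--groups $G$ and $H$, the group $A(G,H)\otimes\Z_p$ defined below is isomorphic to the group of homotopy classes of maps $(\Sigma^\infty BG_+)^\wedge_p\ra(\Sigma^\infty BH_+)^\wedge_p$. This is compatible with composition and with the actions on cohomology.
\medskip

Result (S) is needed only for Theorem \ref{dom}(a) with $p=2$.

\section{Bisets and centralizers}\label{bisets}

\subsection{Fixed points}
A $(G,H)$--biset will be a finite set with commuting left $G$-- and right $H$--actions, the latter free. Let $A(G,H)$ be their Grothendieck group, and $A_p(G,H)=A(G,H)\otimes\F_p$.

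The transitive bisets are the sets $[K,\varphi]=G\times_{K,\varphi}H$, with $K\le G$ and $\varphi:K\ra H$. The orbit of a point $\omega$ has $K=\{g\mid g\omega\in\omega H\}$ and $k\omega=\omega\varphi(k)$. A biset $\Omega$ induces $\Omega^*:H^*(H)\ra H^*(G)$, where
$$[K,\varphi]^*=\tr_K^G\varphi^*\quad\text{and}\quad(\Omega\times_H\Omega')^*=\Omega^*\Omega'^*.$$
The group $\Out(P)$ embeds in $A_p(P,P)$ by $\alpha\mapsto[P,\alpha^{-1}]$. The retraction onto $\F_p[\Out(P)]$ kills all the other transitive bisets.

Let $R$ be a finite $p$--group. Given $\rho:R\ra G$ and $\sigma:R\ra H$, put
$$\Omega^{\rho,\sigma}=\{\omega\in\Omega\mid\rho(x)\omega=\omega\sigma(x)\text{ for all }x\in R\}.$$
This is a $(C_G(\rho),C_H(\sigma))$--biset. It is empty unless $\ker\rho\le\ker\sigma$.

If $\rho(R)$ fixes the orbit $\omega H$, then $\omega\in\Omega^{\rho,\sigma}$ for exactly one $\sigma$, which we call $\rho^\omega$. Replacing $\omega$ by $\omega h$ conjugates $\rho^\omega$ by $h$. Hence, as $(C_G(\rho),H)$--bisets,
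\begin{equation}\label{fix}
\{\omega\mid\rho(R)\omega\subseteq\omega H\}\simeq\coprod_{[\sigma]}\Omega^{\rho,\sigma}\times_{C_H(\sigma)}H,
\end{equation}
where $[\sigma]$ runs over the conjugacy classes of homomorphisms $R\ra H$.

A point of $(\Omega\times_H\Omega')^{\rho,\tau}$ lies over a $\rho(R)$--fixed point of $\Omega/H$. So it can be written $[\omega,\omega']$ with $\omega\in\Omega^{\rho,\sigma}$, and freeness then forces $\omega'\in\Omega'^{\sigma,\tau}$. This gives
\begin{equation}\label{comp}
(\Omega\times_H\Omega')^{\rho,\tau}\simeq\coprod_{[\sigma]}\Omega^{\rho,\sigma}\times_{C_H(\sigma)}\Omega'^{\sigma,\tau}.
\end{equation}

\subsection{The modules $T_R^*$ and $F(R)$}
Let $I(R)$ be the set of conjugacy classes of injections $R\ra P$. If $\tau$ is injective, only injective $\sigma$ contribute to (\ref{comp}). Therefore, after choosing representatives, $\Omega\mapsto(\Omega^{\rho,\sigma})$ is a ring homomorphism to a ring of matrices,
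$$\Phi_R:A_p(P,P)\ra\bigoplus_{[\rho],[\sigma]\in I(R)}A_p(C_P(\rho),C_P(\sigma)).$$
It makes $T_R^*=\bigoplus_{[\rho]\in I(R)}H^*(C_P(\rho))$ a left $A_p(P,P)$--module:
$$(\Omega y)_\rho=\sum_{[\sigma]\in I(R)}(\Omega^{\rho,\sigma})^*y_\sigma.$$
We regard $y\in T_R^*$ as a family $(y_\rho)$, indexed by all injections and compatible with conjugation. The formula then does not depend on any choices. We set $T^*=T_E^*$.

The dual of $T_R^0$ is the right module $F(R)=\F_p[I(R)]$. By (\ref{fix}), its action is
\begin{equation}\label{F}
[\rho]\,\Omega=\sum_{[\sigma]\in I(R)}|\Omega^{\rho,\sigma}/C_P(\sigma)|\,[\sigma]=\sum_{\omega P\in(\Omega/P)^{\rho(R)}}[\rho^\omega],
\end{equation}
where a noninjective homomorphism counts as zero.

The group $\Aut(R)$ acts on $T_R^*$ and on $F(R)$ by precomposition. This commutes with $A_p(P,P)$, because $\Omega^{\rho\alpha,\sigma\alpha}=\Omega^{\rho,\sigma}$. In particular, $\Gamma$ acts on $T^*$ by $(gy)_\rho=y_{\rho g}$, and
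\begin{equation}\label{inv}
(T^*)^\Gamma=\bigoplus_{[V]}H^*(C_P(V))^{W_P(V)},
\end{equation}
where the sum is over conjugacy classes of subgroups $V$ of rank $r$.

The stabilizer of $[\rho]\in I(E)$ in $\Out(P)$ is $\Out_0(P,\rho(E))$. So, as $\Out(P)$--modules,
\begin{equation}\label{ind}
T^*\simeq\bigoplus_\rho\Ind_{\Out_0(P,\rho(E))}^{\Out(P)}H^*(C_P(\rho)),
\end{equation}
where $\rho$ runs over representatives of the $\Out(P)$--orbits in $I(E)$.

\begin{lem}\label{segal}
If $e$ is an idempotent and $\Phi_R(e)\neq0$, then $eT_R^*\neq0$.
\end{lem}

\begin{proof}
Let $Y=\bigvee_{[\rho]\in I(R)}(\Sigma^\infty BC_P(\rho)_+)^\wedge_p$. By (S), the target of $\Phi_R$ is the mod $p$ reduction of the ring of self maps of $Y$, which is a finite $\Z_p$--algebra. So $\Phi_R(e)$ lifts to a nonzero idempotent self map $\epsilon$.

Suppose $\epsilon$ is zero on $H^*(Y)=T_R^*$. Then $1-\epsilon$ is a mod $p$ cohomology isomorphism of a connective $p$--complete spectrum, hence an equivalence. As $1-\epsilon$ is idempotent, $\epsilon=0$, a contradiction.
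\end{proof}

\section{Proof of Theorem \ref{deg}}\label{growth}

\subsection{A polynomial algebra of operators}
Let $S^*(E)\subset H^{2*}(E)$ be the polynomial algebra on the Bocksteins of $H^1(E)$. By a {\em pair} $(K,\iota)$ we mean a subgroup $K\le P$ with an injection $\iota:E\ra Z(K)$. Since $r=\rk(P)$, such a $K$ is $p$--central and $\Omega_1(K)=\iota(E)$.

\begin{lem}\label{z}
There are a power $q$ of $p$ and ring homomorphisms $z_{K,\iota}:S^*(E)\ra H^{2*}(K)$, one for each pair and multiplying degrees by $q$, with the following properties.

\noindent{\bf (a)} $\iota^*z_{K,\iota}(u)=u^q$.

\noindent{\bf (b)} If $\varphi:K\ra K'$ is a homomorphism with $\varphi\iota=\iota'$, then $\varphi^*z_{K',\iota'}=z_{K,\iota}$. Also $z_{K,\iota g}(g^*u)=z_{K,\iota}(u)$ for $g\in\Gamma$.

\noindent{\bf (c)} $H^*(K)$ is a finitely generated free module over $S^*(E)$ via $z_{K,\iota}$.
\end{lem}

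\begin{proof}
There are finitely many pairs. By (Q) we may choose $a$ and $b$ so that, for all of them, each $u^{p^a}$ has the form $\iota^*x$ with $x\in H^{2*}(K)$, and the $p^b$--th power of each element of $\ker\iota^*$ is zero. Put $q=p^{a+b}$ and $z_{K,\iota}(u)=x^{p^b}$. Since $H^{2*}(K)$ is commutative, this does not depend on $x$. It is therefore a ring homomorphism satisfying (a) and (b).

The ring $H^*(K)/\ker\iota^*\subseteq H^*(E)$ is finite over the $q$--th powers of $S^*(E)$, and $\ker\iota^*$ is a finitely generated nilpotent ideal. So $H^*(K)$ is finite over $S^*(E)$. It is free by (D).
\end{proof}

Let $D$ be $S^*(E)$ with its degrees multiplied by $q$. It acts on the $\rho$--component of $T^*$ through $z_{C_P(\rho),\rho}$. Then $T^*$ is a finitely generated free $D$--module, and $\Gamma$ acts on it semilinearly.

The ring $A_p(P,P)$ acts $D$--linearly. Indeed, each transitive constituent $[K,\varphi]$ of $\Omega^{\rho,\sigma}$ has $\rho(E)\le K$ and $\varphi\rho=\sigma$. By (b),
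$$\varphi^*z_{C_P(\sigma),\sigma}=z_{K,\rho}=\res_Kz_{C_P(\rho),\rho},$$
and Frobenius reciprocity applies.

\begin{lem}\label{galois}
Let $M$ be a nonzero finitely generated torsion free graded $D$--module with a semilinear $\Gamma$--action. Then $M^\Gamma$ spans $M$ over the fraction field of $D$, and $\delta(M^\Gamma)=\delta(M)/|\Gamma|>0$.
\end{lem}

\begin{proof}
The fraction field $L$ of $D$ is Galois over the fraction field $L^\Gamma$ of $D^\Gamma$, with group $\Gamma$. Galois descent gives $L\otimes_DM=L\otimes_{D^\Gamma}M^\Gamma$. So, over $D^\Gamma$, the rank of $M$ is $|\Gamma|$ times the rank of $M^\Gamma$. For a finitely generated graded $D^\Gamma$--module, $\delta$ is the rank times $\delta(D^\Gamma)$, and $\delta(D^\Gamma)>0$.
\end{proof}

\subsection{Terms that can be discarded}

\begin{lem}\label{transfer}
If $V$ is central in $G$, and $K\le G$ does not contain $V$, then $\tr_K^G=0$.
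\end{lem}

\begin{proof}
For $v\in V\setminus K$ we have $K\langle v\rangle=K\times\langle v\rangle$. Restriction from this group to $K$ is onto, and $\tr\circ\res=p=0$. So the transfer from $K$ to $K\langle v\rangle$ is zero.
\end{proof}

\begin{lem}\label{infl}
Let $(K,\iota)$ be a pair and $1\neq N\le\iota(E)$. The image $J$ of $H^*(K/N)\ra H^*(K)$ is small.
\end{lem}

\begin{proof}
We may assume $|N|=p$. Choose $u\in S^*(E)$ of degree $2$ whose restriction $w$ to $N$ is nonzero, and put $z=z_{K,\iota}(u)$.

Let $m:N\times K\ra K$ be multiplication. Then $m^*y=1\otimes y$ for $y\in J$, while $m^*z$ is $w^q\otimes1$ plus terms of lower degree in the first factor. So if $y_j\in J$ and $y_n\neq0$, then $m^*(\sum_{j\le n}z^jy_j)$ has leading term $w^{qn}\otimes y_n\neq0$. Thus $\F_p[z]\otimes J$ embeds in $H^*(K)$, and $f_J(t)\le(1-t^{2q})f_{H^*(K)}(t)$ for $0<t<1$.
\end{proof}

\subsection{Comparing $H^*(P)$ with $T^*$}
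Restriction to centralizers defines a map $\lambda:H^*(P)\ra(T^*)^\Gamma$.

\begin{prop}\label{compare}
{\bf (a)} The kernel and cokernel of $\lambda$ are small.

\noindent{\bf (b)} For each $a\in A_p(P,P)$, the image of $\lambda a-a\lambda$ is small. It is zero if $a\in\F_p[\Out(P)]$.
\end{prop}

\begin{proof}
(a) Let $V$ have rank $r$, and write $Q=C_P(V)$ and $W=W_P(V)$. Another subgroup $V'$ of rank $r$ lies in $gQg^{-1}$ only if $V'=gVg^{-1}$. So the double coset formula and Lemma \ref{transfer} show that, in terms of (\ref{inv}),
$$\lambda\tr_Q^P(y)=\sum_{w\in W}wy$$
in the component of $V$, and that the other components vanish.

Identify $V$ with $E$. As $W$ acts faithfully on the domain $S^*(V)$, some homogeneous $u$ has $\sum_wwu\neq0$. Let $z\in H^*(Q)$ be its image under the map of Lemma \ref{z}, and put $c_V=\tr_Q^P(z)$. The restriction of $c_V$ to $V$ is $(\sum_wwu)^q$, which is not nilpotent. By (Q), the quotient of $H^*(P)$ by the ideal generated by all the $c_V$ has dimension less than $r$.

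The kernel and cokernel of $\lambda$ are finitely generated $H^*(P)$--modules, so it is enough to show that each $c_V$ annihilates them. If $\lambda x=0$, then $c_Vx=\tr_Q^P(z\res_Qx)=0$. If $y\in(T^*)^\Gamma$, then its component $y_V$ is $W$--invariant, and so $\lambda(c_V)y=\lambda\tr_Q^P(zy_V)$.

(b) We may take $a$ to be a biset $\Omega$. The $\rho$--component of $\lambda\Omega^*$ is induced by $\Omega$ regarded as a $(C_P(\rho),P)$--biset. By Lemma \ref{transfer}, only the sub-biset (\ref{fix}) contributes. Thus
$$(\lambda\Omega^*x)_\rho=\sum_{[\sigma]}(\Omega^{\rho,\sigma})^*\res_{C_P(\sigma)}x,$$
summed over all classes of homomorphisms $\sigma:E\ra P$. The injective $\sigma$ contribute $(\Omega\lambda x)_\rho$. No others occur if $\Omega$ comes from an automorphism.

If $\sigma$ is not injective, each constituent $[K,\varphi]$ of $\Omega^{\rho,\sigma}$ has $\rho(E)\le K$, and $\varphi$ factors through $K/\rho(\ker\sigma)$. By Lemma \ref{infl}, $\varphi^*$ has small image, and hence so does $\tr\circ\varphi^*$.
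\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Consider the four graded spaces
$$eH^*(P),\qquad\lambda eH^*(P),\qquad e\lambda H^*(P),\qquad e(T^*)^\Gamma=(eT^*)^\Gamma.$$
In each degree, the dimensions of consecutive spaces differ by at most the dimensions of $\ker\lambda$, $\operatorname{im}(\lambda e-e\lambda)$, and $\operatorname{coker}\lambda$, respectively. By Proposition \ref{compare}, $\delta(eH^*(P))=\delta((eT^*)^\Gamma)$. Now $eT^*$ is a $\Gamma$--stable $D$--submodule of $T^*$. If it is nonzero, Lemma \ref{galois} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
For $V$ of rank $r$, (T) shows that the kernel of
$$\Out_0(P,V)\ra\Out_0(C_P(V),V)$$
is a $p$--group. If $p$ is odd, the target is a $p$--group by (O). So the general hypothesis holds for odd $p$, as in \cite[Thm.~2.3]{K}.

Under that hypothesis, (\ref{ind}) expresses each $T^n$ as a sum of modules induced from $p$--subgroups. A module for a $p$--group has only trivial composition factors. Hence, in the rational Grothendieck group, $T^n$ is a multiple of the regular representation. As $M\mapsto eM$ is exact,
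$$\dim_{\F_p}eT^n=\dim_{\F_p}T^n\cdot\frac{\dim_{\F_p}e\F_p[\Out(P)]}{|\Out(P)|}.$$
Now apply Theorem \ref{deg} to $e$ and to $1$.
\end{proof}

\section{Proof of Theorem \ref{dom}}\label{descent}

\subsection{Descent to a normal subgroup}

\begin{prop}\label{down}
Let $Q\lhd R\le P$, and suppose that

\noindent{\bf (i)} every nontrivial normal subgroup of $R$ meets $Q$ nontrivially;

\noindent{\bf (ii)} any two injections $R\ra P$ that agree on $Q$ have the same image;

\noindent{\bf (iii)} $\Aut_0(R,Q)$ is a $p$--group.

\noindent If $e\in A_p(P,P)$ is an idempotent and $F(R)e\neq0$, then $F(Q)e\neq0$.
\end{prop}

\begin{proof}
Let $c_x$ denote conjugation by $x$. The group $R$ acts on $I(Q)$ by $x[\tau]=[\tau c_x^{-1}]$, and the resulting action on $F(Q)$ commutes with $A_p(P,P)$. So the Brauer quotient
$$B=F(Q)^R\Big/\sum_{R'\lneq R}\tr_{R'}^RF(Q)^{R'}$$
is an $A_p(P,P)$--subquotient of $F(Q)$. It has the $R$--fixed elements of $I(Q)$ as a basis. For an injection $\rho:R\ra P$, the class of $\rho|_Q$ is $R$--fixed. Define $\theta:F(R)\ra B$ by $\theta[\rho]=[\rho|_Q]$.

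We claim that $\theta$ is a module map. By (\ref{F}), $[\rho|_Q]\Omega$ is the sum of the elements $[(\rho|_Q)^\omega]$ over $\omega P\in(\Omega/P)^{\rho(Q)}$. The group $R$ acts on this index set through $\rho$, and
$$(\rho|_Q)^{\rho(x)\omega}=(\rho|_Q)^\omega c_x^{-1}\quad\text{for }x\in R.$$
So the sum over a nontrivial orbit is a transfer from a proper subgroup, and vanishes in $B$. The fixed points form the set $(\Omega/P)^{\rho(R)}$. For such a point, (i) says that $\rho^\omega$ is injective exactly when its restriction to $Q$ is. Hence the fixed points contribute $\theta([\rho]\Omega)$, which proves the claim.

Let $U=\Aut_0(R,Q)$. Suppose that $\theta[\rho]=\theta[\rho']$. After a conjugation, $\rho$ and $\rho'$ agree on $Q$, and then $\rho'\in\rho U$ by (ii). Thus $\theta$ induces an embedding of the coinvariants $F(R)_U$ in $B$.

Since $e$ is an idempotent commuting with $U$, we have $F(R)_Ue=(F(R)e)_U$. By (iii), the coinvariants of a nonzero finite $\F_p[U]$--module are nonzero. So $Be\neq0$, and therefore $F(Q)e\neq0$.
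\end{proof}

\subsection{From $P$ to a centralizer}
Among the elementary abelian subgroups of rank $r$, choose $V$ with $|C_P(V)|$ as large as possible, and put $Q=C_P(V)$. For any injection $\rho:Q\ra P$, the group $\rho(V)$ has rank $r$ and $\rho(Q)\le C_P(\rho(V))$. So the choice of $V$ forces
\begin{equation}\label{centric}
\rho(Q)=C_P(\rho(V)),\quad\text{and hence}\quad C_P(\rho(Q))\le\rho(Q).
\end{equation}

\begin{prop}\label{reach}
If $e$ is dominant, then $F(Q)e\neq0$. If also $p$ is odd, then $F(V)e\neq0$.
\end{prop}

\begin{proof}
The module $F(P)$ has basis $\Out(P)$. By (\ref{F}), $[K,\varphi]$ acts on it as zero unless $K=P$ and $\varphi$ is an automorphism. So $F(P)$ is the regular representation of the quotient $\F_p[\Out(P)]$ of $A_p(P,P)$, and $F(P)e\neq0$.

Choose a chain $Q=Q_0\lhd Q_1\lhd\dots\lhd Q_n=P$. For each $i$ and each injection $\rho:Q_i\ra P$, (\ref{centric}) gives
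$$C_P(\rho(Q_i))\le C_P(\rho(Q))\le\rho(Q_i).$$
We check the hypotheses of Proposition \ref{down} for $Q_i\lhd Q_{i+1}$. A normal subgroup of $Q_{i+1}$ that meets $Q_i$ trivially centralizes $Q_i$, so it lies in $Q_i$ and is trivial. This is (i). If injections $\rho$ and $\rho'$ of $Q_{i+1}$ agree on $Q_i$, then $\rho(x)^{-1}\rho'(x)$ centralizes $\rho(Q_i)$ for each $x$, and so lies in $\rho(Q_i)$. This gives (ii). Condition (iii) is (T). By downward induction, $F(Q)e\neq0$.

If $p$ is odd, Proposition \ref{down} also applies to $V\lhd Q$. Here (i) holds because $V=\Omega_1(Q)$, (ii) follows from (\ref{centric}), and (iii) is (O).
\end{proof}

\subsection{End of the proof}
Identify $V$ with $E$.

\begin{proof}[Proof of Theorem \ref{dom}(a)]
By Theorem \ref{deg}, we need only show that $eT^*\neq0$. If $p$ is odd, then $eT^0\neq0$ by Proposition \ref{reach}, since $T^0$ is dual to $F(V)$.

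For any $p$, let $\rho,\sigma:Q\ra P$ be injections. Since $V$ is central in $Q$, they take values in $C_P(\rho|_V)$ and $C_P(\sigma|_V)$ respectively, and
$$\Omega^{\rho,\sigma}=(\Omega^{\rho|_V,\sigma|_V})^{\rho,\sigma}.$$
So each matrix coefficient in (\ref{F}) for the action of $\Omega$ on $F(Q)$ is an additive function of an entry of $\Phi_V(\Omega)$. Since $F(Q)e\neq0$, we conclude that $\Phi_V(e)\neq0$. By Lemma \ref{segal}, $eT^*\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}(b)]
Define $\nu:T^*\ra\bigoplus_{[\rho]\in I(E)}H^*(E)$ by $\nu(y)_\rho=\rho^*y_\rho$. If $D$ acts on $H^*(E)$ through $q$--th powers, then $\nu$ is $D$--linear with torsion free target. It is injective in degree $0$, so $\nu(eT^*)\neq0$.

By the spanning statement in Lemma \ref{galois}, $\nu((eT^*)^\Gamma)$ is nonzero too. It is a finitely generated torsion free $D^\Gamma$--module, so its $\delta$ is positive. By Proposition \ref{compare}, $\nu\lambda eH^*(P)$ has the same $\delta$. Finally, $\nu\lambda$ is restriction to the elementary abelian subgroups of rank $r$.
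\end{proof}

\section{Proof of Theorem \ref{nilp}}\label{group}

For odd $p$ the theorem follows from (O), so let $p=2$. Put $G=\Aut_0(Q,C)$, and let $\bar G$ be its image in $\Aut(Q/C)$. The kernel of $G\ra\bar G$ is the $2$--group $\Hom(Q/C,C)$.

We use Frobenius' normal complement theorem \cite[Thm.~7.4.5]{Gor}. It reduces us to showing that an element of odd order in $\bar G$ that normalizes a $2$--subgroup centralizes it. Let $X\le G$ be the preimage of the $2$--subgroup, and let $a\in G$ be an odd order lift of the element. We must show that
$$U_0=[X,a]\text{ acts trivially on }Q/C.$$

Let $K=U_0\langle a\rangle$. This is the normal closure of $\langle a\rangle$ in $X\langle a\rangle$, so it is generated by elements of odd order. Put
$$M=C[Q,K],\qquad W=M/C.$$
The subgroup $M$ is normal in $Q$ and $K$--invariant. Steps 1 and 2 adapt a classical argument on coprime action; compare \cite[(24.7)]{Asch}.

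\medskip
\noindent{\em Step 1. Every $K$--invariant abelian normal subgroup $B$ of $Q$ is centralized by $K$ and by $M$.}

An element of odd order in $K$ is trivial on $\Omega_1(B)\le C$, hence trivial on $B$ \cite[Thm.~5.2.4]{Gor}. So $[B,K]=1$, and then $[B,K,Q]=[Q,B,K]=1$. The three subgroups lemma gives $[K,Q,B]=1$.

\medskip
\noindent{\em Step 2. $W$ is elementary abelian, and $W=[W,K]$.}

By Step 1, every characteristic abelian subgroup of $M$ is central in $M$. If $M$ had class $c\ge3$, the term $\gamma_{c-1}(M)$ of its lower central series would be abelian but not central. So $M$ has class at most $2$.

Suppose that $[M,M]$ has exponent $2^n$ with $n\ge2$. The $2^{n-1}$--th powers in $M$ commute with each other, because $2n-2\ge n$. They are therefore central, and
$$[x,y]^{2^{n-1}}=[x^{2^{n-1}},y]=1\quad\text{for all }x,y\in M.$$
This is a contradiction. Hence $[M,M]\le C$, and squares in $M$ are central. By Step 1, these squares are fixed by $K$.

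The group $[Q,K]$ is generated by the groups $[Q,k]$ with $k\in K$ of odd order, and $[Q,k]=[Q,k,k]$ \cite[Thm.~5.3.6]{Gor}. So the abelian group $W$ is generated by the elements $kw-w$. Since $K$ fixes $2w$, we have $2(kw-w)=0$, and so $2W=0$.

\medskip
\noindent{\em Step 3. The $2$--group $U=\Inn(Q)U_0$ acts trivially on $W$.}

Write $W$ and $C$ additively. Squares and commutators in $M$ define maps $s:W\ra C$ and $b:W\times W\ra C$. The map $b$ is bilinear, and
$$s(w+w')=s(w)+s(w')+b(w,w').$$
Both maps are invariant under $\Inn(Q)K$, which fixes $C$. Because all involutions of $Q$ lie in $C$, we have $s(w)\neq0$ whenever $w\neq0$. The radical of $b$ is $Z=Z(M)/C$.

Let $J$ be the augmentation ideal of $\F_2[U]$, which is nilpotent. Since $U$ is normal in $\Inn(Q)K$, each $J^iW$ is invariant under that group. Invariance of $b$ gives $b(J^iW,J^iW)\subseteq b(W,J^{2i}W)$.

Suppose $JW\not\subseteq Z$, and take the largest $i\ge1$ with $J^iW\not\subseteq Z$. Then $J^{2i}W\subseteq Z$, so $b$ vanishes on $J^iW$. The preimage of $J^iW$ in $M$ is thus a $K$--invariant abelian normal subgroup of $Q$. By Step 1 it lies in $Z(M)$, a contradiction.

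So for $u\in U$ and $w\in W$, we have $uw=w+z$ with $z\in Z$. Then $s(w)=s(uw)=s(w)+s(z)$. Hence $s(z)=0$, and $z=0$.

\medskip
\noindent{\em Step 4. $U_0$ acts trivially on $Q/C$.}

By Steps 2 and 3, $W=[W,a]$. As $a$ has odd order, it has no nonzero fixed vector in $W$. It fixes $Z(M)$ by Step 1, so $Z(M)=C$.

Step 3 also shows that $[M,Q]\le C$. Thus, for $x\in C_Q(a)$, the map $y\mapsto[y,x]$ induces a homomorphism $W\ra C$. This homomorphism is $a$--invariant, so it vanishes on $[W,a]=W$. Hence $C_Q(a)\le C_Q(M)$. By \cite[Thm.~5.3.5]{Gor},
$$Q=[Q,a]\,C_Q(a)=M\,C_Q(M).$$
Now $C_Q(M)$ is $K$--invariant, so $[C_Q(M),K]\le C_Q(M)\cap M=C$. Therefore $U_0$ acts trivially on $C_Q(M)/C$ as well as on $M/C$, and so on $Q/C$. \qed

\section{Proofs of Theorems \ref{BC} and \ref{socle}}\label{sub}

\begin{lem}\label{block}
If a finite group $G$ has a normal $p$--complement $N$, then every composition factor of a finite $\F_p[G]$--module $M$ is isomorphic to a submodule of $M$.
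\end{lem}

\begin{proof}
Irreducible modules become semisimple over $\bar\F_p$, and $\Hom$ commutes with field extension. So we may work over $\bar\F_p$. Then $M$ is a direct sum of $G$--submodules indexed by the $G$--orbits of irreducible $N$--modules. Since $G/N$ is a $p$--group, exactly one irreducible $G$--module lies over each orbit \cite[Thm.~8.11]{Nav}. So each nonzero summand has just one isomorphism type of composition factor, which must appear in its socle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BC}]
Put $Q=C_P(V)$ and $G_0=\Out_0(P,V)$, and let $S$ be an irreducible $\F_p[G_0]$--module. By (T), the kernel of $G_0\ra\Out(Q)$ is a $p$--group, so it acts trivially on $S$. Hence $S$ is a composition factor of the restriction of some irreducible $\Out(Q)$--module. By \cite{DS}, $S$ is a composition factor of $H^*(Q)$.

Let $f\in\F_p[G_0]$ be a primitive idempotent corresponding to $S$. As $G_0$ acts by maps of $H^*(V)$--comodules, $fH^*(Q)$ is a nonzero subcomodule. Its elements of lowest degree are primitive. So $S$ is a composition factor of $P_VH^d(Q)$ for some $d$, as in \cite[Prop.~2.10]{K}.

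Suppose that $\alpha\in\Aut_0(Q,V)$ is trivial on $Q/V$. Then $\alpha=m\circ(\chi,1)$ for a homomorphism $\chi:Q\ra V$, and a primitive class $x$ satisfies
$$\alpha^*x=(\chi,1)^*(1\otimes x)=x.$$
By Theorem \ref{nilp}, it follows that $G_0$ acts on $P_VH^d(Q)$ through a group with a normal $p$--complement. Lemma \ref{block} now gives $\Hom_{G_0}(S,P_VH^d(Q))\neq0$.

Finally, consider the group of automorphisms of $P$ that preserve $V$, modulo conjugations by elements of $Q$. It acts on $P_VH^d(Q)$. It contains $G_0$ and $W_P(V)$ as normal subgroups with trivial intersection, so these two subgroups commute. The $p$--group $W_P(V)$ therefore acts on the nonzero space $\Hom_{G_0}(S,P_VH^d(Q))$. A nonzero fixed vector is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}]
Let $V$ have rank $r$. The restriction of $S$ to $\Out_0(P,V)$ has an irreducible quotient, which embeds in $H^*(C_P(V))$ by Theorem \ref{BC}. By (\ref{ind}) and Frobenius reciprocity,
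$$M=\Hom_{\Out(P)}(S,T^*)\neq0.$$
This is a finitely generated torsion free $D$--module with a semilinear $\Gamma$--action. By Lemma \ref{galois}, $M^\Gamma=\Hom_{\Out(P)}(S,(T^*)^\Gamma)$ has positive $\delta$.

By Proposition \ref{compare}, $\lambda$ is $\Out(P)$--equivariant, with small kernel and cokernel. For a finite module $Y$, the vector space dimensions of $\Hom_{\Out(P)}(S,Y)$ and $\Ext^1_{\Out(P)}(S,Y)$ are at most a constant times that of $Y$. The long exact sequences therefore give
$$\delta(\Hom_{\Out(P)}(S,H^*(P)))=\delta(M^\Gamma)>0.\qedhere$$
\end{proof}

\section{A discussion of Example \ref{su}}\label{example}

Let $P$ be the Sylow $2$--subgroup of $SU_3(4)$. It is $2$--central of rank $2$, and it has an automorphism $\alpha$ of order $5$ that fixes its center \cite[\S6.3]{K}. The element $e=1+\alpha+\dots+\alpha^4$ is an idempotent of $\F_2[\Out(P)]$, and $\dim_{\F_2}e\F_2[\Out(P)]=|\Out(P)|/5$.

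By Clark's calculation, as corrected by Green \cite[App.~A]{Gr}, the Poincar\'e series of $H^*(P)$ is $h(t)/(1-t^8)^2$. Here $h$ has degree $14$, with coefficients
$$1,\ 4,\ 8,\ 10,\ 12,\ 13,\ 16,\ 20,\ 16,\ 13,\ 12,\ 10,\ 8,\ 4,\ 1.$$
Thus $\delta(H^*(P))=148/64=37/16$.

By Lemma \ref{z}, $H^*(P)$ is free over $D$, and $e$ acts $D$--linearly. The ring $D$ is polynomial on two generators of degree $2q$, where $q$ is a power of $2$. So the rank of $H^*(P)$ over $D$ is $37q^2/4$, which is prime to $5$. The quotient $\delta(eH^*(P))/\delta(H^*(P))$ is the rank of $eH^*(P)$ divided by this number, so it cannot equal $1/5$.

Thus, when $p=2$, every irreducible occurs with positive frequency, but the frequencies need not be those of the regular representation.

\begin{thebibliography}{LMM}

\bibitem[Asch]{Asch} M.~Aschbacher, {\em Finite Group Theory}, 2nd edition, Cambridge Univ. Press, 2000.

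\bibitem[BGH]{BGH} D.~J.~Benson, J.~Grodal, and E.~Henke, {\em Group cohomology and control of $p$--fusion}, Invent. Math. {\bf 197} (2014), 491--507.

\bibitem[BlD]{BlD} M.~Blumstein and J.~Duflot, {\em A degree formula for equivariant cohomology rings}, arXiv:2202.07095.

\bibitem[BoD]{BoD} R.~Boltje and S.~Danz, {\em A ghost ring for the left-free double Burnside ring and an application to fusion systems}, Adv. Math. {\bf 229} (2012), 1688--1733.

\bibitem[BZ]{BZ} D.~Bourguiba and S.~Zarati, {\em Depth and the Steenrod algebra}, with an appendix by J.~Lannes, Invent. Math. {\bf 128} (1997), 589--602.

\bibitem[BrH]{BrH} C.~Broto and H.-W.~Henn, {\em Some remarks on central elementary abelian $p$--subgroups and cohomology of classifying spaces}, Quart. J. Math. {\bf 44} (1993), 155--163.

\bibitem[Ca]{Ca} J.~F.~Carlson, {\em Depth and transfer maps in the cohomology of groups}, Math. Z. {\bf 218} (1995), 461--468.

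\bibitem[Cs]{Cs} G.~Carlsson, {\em Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. Math. {\bf 120} (1984), 189--224.

\bibitem[DS]{DS} T.~Diethelm and U.~Stammbach, {\em On the module structure of the mod $p$ cohomology of a $p$--group}, Arch. Math. {\bf 43} (1984), 488--492.

\bibitem[D]{D} J.~Duflot, {\em Depth and equivariant cohomology}, Comment. Math. Helv. {\bf 56} (1981), 627--637.

\bibitem[Gor]{Gor} D.~Gorenstein, {\em Finite Groups}, 2nd edition, Chelsea, 1980.

\bibitem[Gr]{Gr} D.~J.~Green, {\em The essential ideal in group cohomology does not square to zero}, J. Pure Appl. Algebra {\bf 193} (2004), 129--139; arXiv:math/0302336.

\bibitem[HK]{HK} J.~C.~Harris and N.~J.~Kuhn, {\em Stable decompositions of classifying spaces of finite abelian $p$--groups}, Math. Proc. Camb. Phil. Soc. {\bf 103} (1988), 427--449.

\bibitem[Ha]{Ha} T.~O.~Hawkes, {\em On the automorphism group of a $2$--group}, Proc. London Math. Soc. (3) {\bf 26} (1973), 207--225.

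\bibitem[Hi]{Hi} A.~Hida, {\em Control of fusion and cohomology of trivial source modules}, J. Algebra {\bf 317} (2007), 462--470.

\bibitem[K]{K} N.~J.~Kuhn, {\em The nilpotent filtration and the action of automorphisms on the cohomology of finite $p$--groups}, arXiv:math/0605442.

\bibitem[LMM]{LMM} L.~G.~Lewis, J.~P.~May, and J.~E.~McClure, {\em Classifying $G$--spaces and the Segal conjecture}, CMS Conf. Proc. {\bf 2}, Part 2 (1982), 165--179.

\bibitem[Ly]{Ly} R.~Lynn, {\em A degree formula for equivariant cohomology}, Trans. Amer. Math. Soc. {\bf 366} (2014), 309--327.

\bibitem[MP]{MP} J.~Martino and S.~Priddy, {\em On the dimension theory of dominant summands}, Adams Memorial Symposium on Algebraic Topology 1, L.M.S. Lect. Note Ser. {\bf 175} (1992), 281--292.

\bibitem[Nav]{Nav} G.~Navarro, {\em Characters and Blocks of Finite Groups}, L.M.S. Lect. Note Ser. {\bf 250}, 1998.

\bibitem[N]{N} G.~Nishida, {\em Stable homotopy type of classifying spaces of finite groups}, Algebraic and Topological Theories (Kinosaki 1984), Kinokuniya, 1986, 391--404.

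\bibitem[O]{O} T.~Okuyama, {\em On a theorem of Mislin on cohomology isomorphism and control of fusion}, RIMS K\^oky\^uroku {\bf 1466} (2006).

\bibitem[Q]{Q} D.~Quillen, {\em The spectrum of an equivariant cohomology ring I, II}, Ann. Math. {\bf 94} (1971), 549--572, 573--602.

\bibitem[Sy1]{Sy1} P.~Symonds, {\em The action of automorphisms on the cohomology of a $p$--group}, Math. Proc. Camb. Phil. Soc. {\bf 127} (1999), 495--496.

\bibitem[Sy2]{Sy2} P.~Symonds, {\em Mackey functors and control of fusion}, Bull. London Math. Soc. {\bf 36} (2004), 623--632.

\end{thebibliography}

\end{document}
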